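\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\aff}[1]{\mathrm{Aff}(#1)}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\setof}[2]{\{#1\mid #2\}}

\begin{document}

\title{Bol loops of squarefree order and of order $p^2q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify right Bol loops of every squarefree order, odd or even, up to isomorphism and up to isotopism, and we give a formula for the number of isomorphism classes. This extends both H\"older's classification of groups of squarefree order and the classification of Bol loops of order $pq$ by Kinyon, Nagy and Vojt\v{e}chovsk\'y. All these loops are solvable.

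Let $p>q$ be odd primes. We show that the right multiplication group of a nonassociative right Bol loop of order $pq$ has order $p^2q$, and we classify right Bol loops of order $p^2q$ up to isomorphism. These two results solve problems posed by the same authors.
\end{abstract}

\keywords{Bol loop, squarefree order, isotopism, right multiplication group, reflection group, cyclic code}
\subjclass[2020]{Primary: 20N05; Secondary: 20D60, 20F55, 94B15.}

\maketitle

\section{Introduction}

In this paper a \emph{Bol loop} is a finite loop satisfying $((zx)y)x=z((xy)x)$, and the letters $p$, $q$, $r$ stand for primes.

H\"older \cite{Holder} showed that a group of squarefree order $n$ is a semidirect product of two cyclic groups, and he found a formula for the number $\gr(n)$ of such groups. For Bol loops, the case of two odd prime factors was settled by Kinyon, Nagy and Vojt\v{e}chovsk\'y \cite{KNV}. We treat all squarefree orders. The following parameters are needed to state the result.

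Let $a$ be odd and $q\nmid 2a$. A \emph{wave} on $\Z_a$ over $\F_q$ is a nonconstant function $u:\Z_a\to\F_q^*$ satisfying
\begin{equation}\label{Eq:Rec}
 u(i+1)+u(i-1)=\lambda u(i)\qquad(i\in\Z_a)
\end{equation}
for some $\lambda\in\F_q$. Proportional waves are identified. A wave is \emph{symmetric} if there is $k$ such that $u(k+i)=u(k-i)$ for all $i$, and \emph{geometric} if $u(i+1)/u(i)$ is constant. If $3\mid a$ and $e\in\Z_3$, let $\delta_e$ be the symmetric wave with value $-2$ at all $i\equiv e\pmod 3$ and value $1$ elsewhere.

A \emph{datum} of odd squarefree order $n$ consists of
\begin{itemize}
\item a factorization $n=abc$, where $3\mid a$ if $c>1$,
\item for each $q\mid b$, a wave $u_q$ on $\Z_a$ over $\F_q$,
\item for each $r\mid c$, a function $\chi_r:\Z_b\to\F_r\setminus\{0,1\}$ of the form $\chi_r(j)=\tau_r\zeta_r^j$, where $\zeta_r\in\F_r^*$ has order $d_r$, $1<d_r\mid b$, and there is $e_r\in\Z_3$ such that $u_q=\delta_{e_r}$ for all $q\mid d_r$.
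\end{itemize}
A \emph{marked datum} is a datum together with a set $R$ of primes $r\mid c$, each satisfying $e_r=0$ and $\tau_r=-1$.

Let $\aff{\Z_a}$ be the group of invertible affine maps of $\Z_a$, acting on the right. A pair $(g,h)\in\aff{\Z_a}\times\aff{\Z_b}$ transforms a datum by
\begin{equation}\label{Eq:Action}
 u_q'(i)=u_q(ig),\qquad \chi_r'(j)=\chi_r(jh)^{\varepsilon},
\end{equation}
where $\varepsilon=\pm1$ is the linear coefficient of $g$ modulo $3$. Data related in this way are \emph{equivalent}. Two marked data are \emph{strictly equivalent} if they have the same set $R$ and are related by a pair $(g,h)$ such that $0g=0$, and $0h\equiv0\pmod q$ whenever $u_q=\delta_0$.

\begin{theorem}\label{Th:Main}
Let $n$ be odd and squarefree.
\begin{enumerate}
\item[(i)] A nontrivial Bol loop of order $n$ or $2n$ has a normal subloop whose order is the largest prime dividing the order of the loop. In particular, it is solvable.
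\item[(ii)] Bol loops of order $n$ correspond up to isomorphism to the strict equivalence classes of marked data of order $n$, and up to isotopism to the equivalence classes of data of order $n$. If $c=1$, and $u:\Z_a\to\Z_b^*$ has components $u_q$, then the loop is $\Z_a\times\Z_b$ with multiplication
\begin{equation}\label{Eq:Mult}
 (i,x)(k,y)=\bigl(i+k,\ x+y\,u(2i+k)u(k)^{-1}\bigr).
\end{equation}
\item[(iii)] Bol loops of order $2n$ correspond up to isomorphism to the triples $(K,\D,S)$, where $K$ is a group of order dividing $n$, taken up to isomorphism, $\D$ is a marked datum of order $n/|K|$, taken up to strict equivalence, and $S$ is a set of primes $q\mid b$ whose waves $u_q$ are not symmetric.

Two such loops are isotopic if and only if $K\cong K'$, $S=S'$, and $\D'$ is equivalent to $\D$ or to $\partial_S\D$. Here $\partial_S\D$ arises from $\D$ by replacing $u_q(i)$ with $u_q(i+1)-u_q(i-1)$ for all $q\in S$.
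\item[(iv)] Up to isomorphism there are $N_0(n)$ Bol loops of order $n$ and $\sum_{k\mid n}\gr(k)N_1(n/k)$ Bol loops of order $2n$, where $N_0$, $N_1$ are given by \eqref{Eq:Count}.
\item[(v)] The right multiplication group of a loop in \emph{(ii)} has order $ab^2c^3/b_0$, where $b_0$ is the product of the primes $q\mid b$ with $u_q$ geometric. For a nonassociative Bol loop of odd order $pq$, $p>q$, this group is $(\Z_p\times\Z_p)\rtimes\Z_q$.
\end{enumerate}
\end{theorem}

The loops are constructed in Subsections \ref{Ss:Odd} and \ref{Ss:Even}. For example, there are $6$, $9$, $12$, $14$ and $31$ Bol loops of orders $30$, $42$, $66$, $105$ and $165$, respectively. Data with $c>1$ have no analog among groups or in order $pq$, and they first occur in order $165$.

The method also applies to order $p^2q$. A \emph{reversible cyclic code} of length $q$ is a space of functions $\Z_q\to\F_p$ invariant under all substitutions $i\mapsto\pm i+k$. Consider the pairs $(\C,w)$, where $\C$ is such a code of dimension $4$, and $w\in\C$ has no zeros and satisfies $w(0)=1$. The group $\Z_q^*$ acts on these pairs by the substitutions $i\mapsto ki$. Let $\kappa(p,q)$ be the number of orbits.

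\begin{theorem}\label{Th:p2q}
Let $p>q$ be odd primes and $\ell=p-q+1$. The Bol loops of order $p^2q$ are those listed in Subsection \ref{Ss:List}. Their number up to isomorphism is
\[
\begin{cases}
2,&\text{if }q\nmid p^4-1,\\
2+\kappa(p,q),&\text{if }q\mid p^2+1,\\
2+\kappa(p,q)+\frac14\bigl((p+\ell)^2+10\ell+14+(q-3)(\ell^2+1)\bigr),&\text{if }q\mid p^2-1.
\end{cases}
\]
In particular, there are $p^2+(p+3)/2$ Bol loops of order $3p^2$ for every $p>3$.
\end{theorem}

The classification holds for all $p>q$. For each $q$ we evaluate $\kappa(p,q)$ in closed form for all but finitely many $p$, see Proposition \ref{Pr:Kappa}.

\subsection{Related results}

Bol loops of prime order are groups \cite{Robinson}, and Burn \cite{Burn} proved the same for orders $2p$ and $p^2$. Niederreiter and Robinson \cite{NR} constructed nonassociative Bol loops of order $pq$ from solutions of the recurrence \eqref{Eq:Rec}. That there are no others was shown in \cite{KNV}.

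\begin{theorem}[\cite{KNV,V}]
Let $p>q$ be odd primes. If $q\nmid p^2-1$, every Bol loop of order $pq$ is cyclic. If $q\mid p^2-1$, there are $(p-q+4)/2$ Bol loops of order $pq$ up to isomorphism and $\lfloor(p-1+4q)/(2q)\rfloor$ up to isotopism.
\end{theorem}

The count up to isotopism is due to Vojt\v{e}chovsk\'y \cite{V}. It was also proved in \cite{KNV} that the right multiplication group of a nonassociative Bol loop of order $pq$ has order $p^2q$ or $p^3q$. Problem 7.1 of that paper asks whether the order is always $p^2q$, and Problem 7.4 asks for the Bol loops of order $p^2q$. Theorems \ref{Th:Main}(v) and \ref{Th:p2q} answer these questions. Our proofs do not depend on \cite{KNV} or \cite{V}.

Bonatto \cite{Bonatto} recovered the Bruck loops of order $pq$ by means of quandles, and Grishkov, Kinyon and Vojt\v{e}chovsk\'y \cite{GKV} classified Bol loops of order $27$. Solvability cannot be expected in general, since Nagy \cite{Nagy} found nonassociative simple Bol loops of odd order.

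\subsection{Outline of the paper}

In Section \ref{Sc:Prelim} we replace a Bol loop by a group generated by involutions. This is a variant of the Bol reflections of Funk and Nagy \cite{FN} and of the loop folders of Aschbacher \cite{Aschbacher}. The study of loops of odd order through the elements inverted by an involution goes back to Glauberman \cite{G1,G2}, and it was applied to Bruck loops of order $pq$ in \cite{KNV}.

For squarefree order the involutions act on chief factors as reflections. The Shephard--Todd classification then leaves only chief factors of dimension $1$, $2$ and $3$, which account for $a$, $b$ and $c$ (Section \ref{Sc:Tower}). We deal with odd orders in Section \ref{Sc:Odd} and with even orders in Section \ref{Sc:Even}. The loops are counted in Section \ref{Sc:Count}, and Section \ref{Sc:p2q} is devoted to order $p^2q$.

\section{Preliminaries on Bol loops and involutions}\label{Sc:Prelim}

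Maps act on the right. Hall's theorems and the basic facts on coprime action \cite{Gorenstein} are used without comment.

\subsection{Systems}

Let $W$ be a finite group generated by a conjugation invariant set $T$ of $n$ involutions, and suppose that $G=\langle st\mid s,t\in T\rangle$ has index $2$. Let $H$ be a subgroup of index $n$ in $G$ such that $st\notin H$ for all distinct $s,t\in T$. We call $(W,T,H)$ a \emph{system} of order $n$. It is \emph{faithful} if $H$ is core-free in $W$, and \emph{pointed} if an element $\sigma\in T$ has been chosen.

Let $\Omega_1$ be the set of right cosets of $H$ in $G$, and $\Omega_0$ the set of the other right cosets in $W$. As $T$ is conjugation invariant, each point of $\Omega_0$ is sent to each point of $\Omega_1$ by exactly one element of $T$. For $y\in\Omega_1$ let $t_y\in T$ satisfy $H\sigma t_y=y$, and define
\begin{equation}\label{Eq:Loop}
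 x\cdot y=x\sigma t_y\qquad(x,y\in\Omega_1).
\end{equation}

\begin{lemma}\label{Lm:Systems}
Formula \eqref{Eq:Loop} defines a Bol loop whose right multiplication group is the group induced by $G$ on $\Omega_1$. Isomorphism classes of Bol loops correspond to isomorphism classes of faithful pointed systems, and isotopism classes of Bol loops correspond to isomorphism classes of faithful systems.
\end{lemma}
\begin{proof}
Clearly \eqref{Eq:Loop} defines a loop with identity element $H$ and with right translations induced by $\sigma T$. The set $\sigma T$ is closed under $(x,y)\mapsto xyx$, which gives the Bol identity.

Conversely, given a Bol loop $Q$, let $t_y$ be the involution of $Q\times\{0,1\}$ that swaps $(x,0)$ with $(xy,1)$ for every $x$. The Bol identity and the right inverse property yield $t_yt_zt_y=t_{(yz^{-1})y}$. Taking for $H$ the stabilizer of $(1,1)$ and $\sigma=t_1$, we get a faithful pointed system. The two constructions are mutually inverse.

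An isotopism is the same thing as a bijection $Q\times\{0,1\}\to Q'\times\{0,1\}$ that preserves the second coordinate and conjugates $T$ to $T'$. Since $G$ is transitive on $\Omega_1$, it can be adjusted to carry $H$ to $H'$. Such bijections are precisely the isomorphisms of faithful systems.
\end{proof}

\subsection{Orders not divisible by four}

Call a finite group $W$ \emph{admissible} if it has twice odd order and is generated by involutions. Its involutions are conjugate, and their number is the \emph{degree} of $W$. Its subgroup $G$ of index $2$ is solvable \cite{FT}. For an involution $t$ and a $t$-invariant section $V$ of $G$, let $V_t^+$ and $V_t^-$ be the sets of elements fixed and inverted by $t$, respectively. We omit the subscript for a chosen involution $\sigma$. The following facts are standard.
\begin{enumerate}
\item[(A1)] $|V|=|V^+||V^-|$, the number $|V^-|$ is multiplicative along $\sigma$-invariant normal series, and the degree of $W$ is $|G^-|$.
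\item[(A2)] $W$ centralizes every $W$-invariant section $V$ with $V^-=1$.
\item[(A3)] $|G|$ and the degree of $W$ have the same prime divisors.
\item[(A4)] If $P\le G$ is a normal Hall subgroup of $W$ with complement $\bar W$, then $P=[P,\bar W]$.
\end{enumerate}
For (A3), note that if $p$ does not divide the degree, then a Hall $p'$-subgroup of $W$ contains all involutions. For (A4), note that $[P,\bar W]\bar W$ is normal and so contains all involutions.

An \emph{odd system} $(W,H)$ is a system in which $W$ is admissible, so that $T$ consists of all involutions. The condition on products then says that $H\cap G_t^-=1$ for all $t\in T$.

We use Glauberman's $Z^*$-theorem \cite{GZ} in this form: if $T_0$ is a conjugacy class of involutions in a finite group and $st$ has odd order for all $s,t\in T_0$, then these products generate a group of odd order.

\begin{lemma}\label{Lm:Parity}
Let $n$ be odd.
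\begin{enumerate}
\item[(i)] Every system of order $n$ is an odd system.
\item[(ii)] In a system of order $2n$, the set $T$ is a union of two conjugacy classes $T_0$, $T_1$ of size $n$, and each $s\in T_0$ commutes with some $t\in T_1$. The groups $W_i=\langle T_i\rangle$ are admissible. If $O_i$ is the subgroup of index $2$ in $W_i$ and $O=O_0O_1$, then $W=O\rtimes\langle s,t\rangle$, $H\le O$, and $(W_i,H\cap O_i)$ is an odd system of order $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s,t\in T$, every power of $st$ lies in $sT$. Hence $\langle st\rangle$ is semiregular on $\Omega_1$, and the order of $st$ divides $|\Omega_1|$. Part (i) now follows from the $Z^*$-theorem.

In (ii), $st$ has odd order if and only if it is an even permutation of $\Omega_1$. This is an equivalence relation on $T$ with at most two classes. As $|T|$ is even, each $s\in T$ commutes with some $t\in T\setminus\{s\}$, so there are exactly two classes $T_0$, $T_1$. Every element of $T$ normalizes its own class, hence both. Thus the $T_i$ are conjugacy classes, and $O_0$, $O_1$, $O$ are normal subgroups of odd order.

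The orbits of any one of these three groups on $\Omega_1$ have equal odd length, which therefore divides $n$. The orbits of $O_i$ have length at least $|T_i|$, and $|T_0|+|T_1|=2n$. So $|T_i|=n$, and all these orbits have length $n$. Finally, $W/O$ is generated by the images of $s$ and $t$, and $HO\ne G$. Hence $[G:O]=2$ and $H\le O$.
\end{proof}

\subsection{Coprime extensions}

Let $(\bar W,\bar H)$ be an odd system. A \emph{pair} over it consists of a finite $\bar W$-module $V$ with $\gcd(|V|,|\bar W|)=1$ and $C_V(\bar W)=0$, and of an $\bar H$-invariant subgroup $U$ such that $V=U\oplus V_t^-$ for every involution $t\in\bar W$.

\begin{lemma}\label{Lm:Ext}
\begin{enumerate}
\item[(i)] If $(V,U)$ is a pair over $(\bar W,\bar H)$, then $(V\rtimes\bar W,U\bar H)$ is an odd system. Every odd system $(W,H)$ with an abelian normal Hall subgroup $V\le G$ arises in this way.
\item[(ii)] An isomorphism $\phi:(\bar W,\bar H)\to(\bar W',\bar H')$ is induced by an isomorphism of two such extensions if and only if there is an isomorphism $V\to V'$ that is compatible with $\phi$ and maps $U$ onto $U'$.
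\end{enumerate}
\end{lemma}
\begin{proof}
The involutions of $V\rtimes\bar W$ are the elements $vt$ with $t\in\bar W$ an involution and $v\in V_t^-$. They generate the group, because $V=[V,\bar W]$, and their number is the index of $U\bar H$ in $G$. If $(vs)(v't)\in U\bar H$, then $s=t$ and $v-v'\in U\cap V_t^-=0$.

Conversely, put $U=H\cap V$, choose a complement $\bar H$ to $U$ in $H$, and choose a complement $\bar W\ge\bar H$ to $V$ in $W$. Let $\pi$ be the set of prime divisors of $|V|$. Both $[V:U]$ and $|V^-|$ equal the $\pi$-part of the order of the system. Both $[G\cap\bar W:\bar H]$ and the degree of $\bar W$ equal its $\pi'$-part. The remaining conditions are inherited or follow from (A4).

For (ii), restrict an isomorphism of the extensions to $V$. In the other direction, combine the two given maps.
\end{proof}

\section{A Sylow tower}\label{Sc:Tower}

A \emph{reflection module} of an admissible group is an irreducible module $V$ over some $\F_p$, $p$ odd, with $\dim V^-=1$. It is absolutely irreducible, since its endomorphisms preserve the line $V^-$.

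Let $G(d,d,k)$ be the group of $k\times k$ monomial matrices whose nonzero entries are $d$th roots of unity with product $1$. By Shephard and Todd \cite{ST}, a finite irreducible complex reflection group of dimension $k\ge2$ is either $S_{k+1}$, or a monomial group $G(d,e,k)$ of order $d^kk!/e$ with $e\mid d$ and $d>1$, or one of $34$ exceptional groups. The orders of all the exceptional groups are divisible by $4$.

\begin{lemma}\label{Lm:Refl}
Let $V$ be a faithful reflection module over $\F_p$ of an admissible group $X$, where $p\nmid|X|$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\dim V=1$ and $|X|=2$;
\item[(ii)] $\dim V=2$ and $X$ is dihedral of order $2d$, where $d>1$ and $p\equiv\pm1\pmod d$;
\item[(iii)] $\dim V=3$ and $X$ is conjugate over $\overline{\F}_p$ to $G(d,d,3)$, where $1<d\mid p-1$.
\end{enumerate}
In particular, all prime divisors of $|X|$ are smaller than $p$.
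\end{lemma}
\begin{proof}
Since $p\nmid|X|$, the Brauer character of $V$ is afforded by an irreducible complex reflection representation of $X$. Suppose that $k=\dim V\ge2$. As $4\nmid|X|$, we get $X=G(d,e,k)$ with $k\le3$ and $d$ odd; this includes $S_3=G(3,3,2)$. The involutions of this group lie in $G(d,d,k)$, so $e=d$. For a primitive $d$th root of unity $\zeta$, the group $X$ has an element with eigenvalues $\zeta,\zeta^{-1}$ if $k=2$, and $\zeta,\zeta,\zeta^{-2}$ if $k=3$. These multisets are invariant under $x\mapsto x^p$, which gives the congruences. In (iii), $3$ divides $|X|$, so $p>3$.
\end{proof}

\begin{proposition}\label{Pr:Tower}
Let $W$ be admissible of degree $n>1$, let $p$ be the largest prime divisor of $n$, and suppose that $q^2\nmid n$ for all $q\ne p$. Then $W$ has a normal Sylow $p$-subgroup $P$. If $p^2\nmid n$, then $P$ is a reflection module of $W/P$.
\end{proposition}
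\begin{proof}
Let $V$ be a noncentral chief factor of $W$ that is a $q$-group, $q\ne p$. By (A1) and (A2), $V$ is a reflection module, and the degree of $X=W/C_W(V)$ divides $n/q$. So $q\nmid|X|$ by (A3), and $p\nmid|X|$ by Lemma \ref{Lm:Refl}. Hence the subgroup generated by all $p$-elements centralizes every chief factor of order prime to $p$. It is therefore $q$-nilpotent for all $q\ne p$, and so it is a $p$-group.

Now let $|P^-|=p$. By (A4), the completely reducible module $V=P/\Phi(P)$ has no trivial constituent. By (A1) and (A2), $V$ is a reflection module and $W$ centralizes $\Phi(P)$. Commutation thus induces a $W$-invariant alternating map $V\times V\to\Phi(P)$. The line $V^-$ is orthogonal to $V^+$ and to itself, so the radical is a nonzero submodule, and $P$ is abelian. Then (A4) gives $C_P(W)=1$, whence $\Phi(P)=1$.
\end{proof}

\begin{corollary}\label{Cr:abc}
Let $W$ be admissible of squarefree degree $n$.
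\begin{enumerate}
\item[(i)] $G$ has a Sylow tower whose factors $V_p$, $p\mid n$, are reflection modules of $W$. Every normal subgroup of $W$ contained in $G$ is a Hall subgroup, and every odd system $(W,H)$ is faithful.
\item[(ii)] Let $a$, $b$, $c$ be the products of the primes $p$ with $\dim V_p=1$, $2$, $3$, respectively. Then $W=C\rtimes(B\rtimes D)$, where $C=G''\cong\bigoplus_{r\mid c}V_r$, $B\cong\bigoplus_{q\mid b}V_q$, and $D$ is dihedral of order $2a$.
\end{enumerate}
\end{corollary}
\begin{proof}
The tower is obtained by induction from Proposition \ref{Pr:Tower}. The second claim of (i) follows from the Jordan--H\"older theorem. A minimal normal subgroup $V\le G$ has $V^-\ne1$, so it is not contained in $H$.

By (i), the terms $G^{(k)}$ of the derived series are Hall subgroups. Suppose that $V_p$ occurs in $G^{(k-1)}/G^{(k)}$. Then $G^{(k-1)}$ centralizes $V_p$. If $k\ge2$, then $G^{(k-2)}$ does not, by coprime action in the metabelian group $G^{(k-2)}/G^{(k)}$. So $G$ induces on $V_p$ a group of derived length $k-1$, and $k=\dim V_p$ by Lemma \ref{Lm:Refl}. This proves (ii).
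\end{proof}

\section{The Bol loops of odd squarefree order}\label{Sc:Odd}

We realize $D$ as the group of maps $i\mapsto\pm i+k$ of $\Z_a$. Its involutions are $t_k:i\mapsto2k-i$, and it acts on functions by $f^g(i)=f(ig^{-1})$. (If $a=1$, then $n=1$, and we let $D=\langle t_0\rangle$ have order $2$.)

\subsection{Modules of dimension two}

Let $q\nmid2a$, let $\omega\in\overline{\F}_q$ have order $d$ with $1<d\mid a$, and let $\lambda=\omega+\omega^{-1}$. Then $\lambda\in\F_q$ if and only if $q\equiv\pm1\pmod d$. In this case the solutions $\Z_a\to\F_q$ of \eqref{Eq:Rec} form a $D$-module $V_\lambda$ with basis
\[
 \alpha(i)=\frac{\omega^i+\omega^{-i}}2,\qquad \beta(i)=\frac{\omega^i-\omega^{-i}}{\omega-\omega^{-1}}.
\]
The $V_\lambda$ are pairwise nonisomorphic, and they are all the two-dimensional reflection modules of $D$ over $\F_q$. Every wave lies in exactly one of them.

\begin{lemma}\label{Lm:Waves}
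$(V_\lambda,\langle u\rangle)$ is a pair over $(D,1)$ if and only if $u$ is a wave. The module $V_\lambda$ contains $q+1-d$ waves, and $d$ of them are symmetric.
\end{lemma}
\begin{proof}
The $(-1)$-eigenspace of $t_k$ is spanned by $\beta(i-k)$, and it equals $\setof{f}{f(k)=0}$. The fixed space of $t_k$ is spanned by $\alpha(i-k)$, which has no zeros because $d$ is odd. Each of these lines determines $k$ modulo $d$ and depends only on it.
\end{proof}

\subsection{Modules of dimension three}

Let $a$, $b$ be coprime and squarefree, and let a wave $u_q\in V_{\lambda_q}$ be given for each $q\mid b$. We regard $B=\bigoplus_{q\mid b}V_{\lambda_q}$ as a group of functions $\Z_a\to\Z_b$. Put $\bar W=B\rtimes D$ and $\bar H=\bigoplus_{q\mid b}\langle u_q\rangle$, and let $r\nmid2ab$.

Suppose that $3\mid a$, and that $\zeta\in\F_r^*$ has order $d$, where $1<d\mid b$ and $\lambda_q=-1$ for all $q\mid d$. Every $f\in B$ then has period $3$ modulo $d$, and $f(0)+f(1)+f(2)\equiv0\pmod d$. Let $V(\zeta)$ be the $\F_r$-space with basis $v_i$, $i\in\Z_3$, on which $\bar W$ acts by
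\[
 v_if=\zeta^{f(i)}v_i\quad(f\in B),\qquad v_ig=v_{ig}\quad(g\in D).
\]
The three weights of $B$ are distinct, so $V(\zeta)$ is a reflection module. The $(-1)$-eigenspaces of the involutions are spanned by the \emph{roots} $v_i-\zeta^jv_{i'}$, $i\ne i'$. Writing $x_i$ for the coordinates, set
\[
 U(e,\tau)=\setof{x\in V(\zeta)}{x_{e+1}+\tau x_{e-1}=0}.
\]

\begin{lemma}\label{Lm:Three}
Up to isomorphism, the pairs over $(\bar W,\bar H)$ whose module is a three-dimensional reflection module over $\F_r$ are the pairs $(V(\zeta),U(e,\tau))$ such that $u_q=\delta_e$ for all $q\mid d$ and $\tau\in\F_r^*\setminus\langle\zeta\rangle$. Distinct triples $(e,\zeta,\tau)$ give nonisomorphic pairs.
\end{lemma}
\begin{proof}
Let $V$ be such a module. By Lemma \ref{Lm:Refl}, $\bar W$ induces a group $G(d,d,3)$ on it. This group has degree $3d$, which divides $ab$, so $3\nmid d$. It follows that $B=\bar W''$ induces the whole diagonal subgroup and has three distinct weight lines over $\overline{\F}_r$, which $D$ permutes as $S_3$. Thus $3\mid a$, and we can label the lines by $\Z_3$ so that $D$ permutes them naturally. The Frobenius map commutes with this action, so it fixes each line.

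The stabilizer in $D$ of the line $0$ is generated by the $t_k$ with $3\mid k$. Each of these is a reflection that swaps the other two lines, so it fixes the line $0$ pointwise. Hence there is a basis $v_0,v_1,v_2$ of weight vectors permuted by $D$, and it is unique up to a common scalar. The weight of $v_0$ is invariant under these $t_k$, so it is trivial on $\setof{f}{f(k)=0}$ whenever $3\mid k$. It therefore has the form $f\mapsto\zeta^{f(0)}$. Moreover, if $q$ divides the order of $\zeta$, then $t_0$ and $t_3$ negate the same line of $V_{\lambda_q}$, that is, $\lambda_q=-1$. So $V\cong V(\zeta)$ for a unique $\zeta$.

Let $U$ be the hyperplane $\sum\mu_ix_i=0$. If it contains no root, then at most one $\mu_i$ is zero. For $q\mid d$, it is invariant under $u_q$ if and only if $u_q$ is constant on $\setof{i}{\mu_i\ne0}$. As $u_q$ is nonconstant with $u_q(0)+u_q(1)+u_q(2)=0$, this means that $\mu_e=0$ for some $e$ and $u_q=\delta_e$. So $U=U(e,\tau)$ with $\tau\ne0$, and this hyperplane avoids the roots if and only if $\tau\notin\langle\zeta\rangle$.
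\end{proof}

\subsection{The construction}\label{Ss:Odd}

Given a marked datum, define $\bar W$, $\bar H$ as above. For $r\mid c$ let $V_r=V(\zeta_r)$ and $U_r=U(e_r,\tau_r)$, and put
\[
 C=\bigoplus_{r\mid c}V_r,\qquad U=\bigoplus_{r\mid c}U_r,\qquad W=C\rtimes\bar W,\qquad H=U\bar H,\qquad \sigma=vt_0,
\]
where the $r$-component of $v\in C$ is $v_1-v_2$ if $r\in R$, and $0$ otherwise. The condition that $\chi_r$ avoids $0$ and $1$ says that $\tau_r\in\F_r^*\setminus\langle\zeta_r\rangle$. By Lemmas \ref{Lm:Ext}, \ref{Lm:Waves} and \ref{Lm:Three}, $(W,H,\sigma)$ is a pointed odd system, and it is faithful by Corollary \ref{Cr:abc}. The loop of the marked datum is given by \eqref{Eq:Loop}.

\begin{proposition}\label{Pr:All}
Every pointed odd system of squarefree order is isomorphic to the system of a marked datum.
\end{proposition}
\begin{proof}
Use Corollary \ref{Cr:abc}. The image of $H$ in $W/C$ has order $b$, so it lies in $B$. We may thus choose the complement $D$ in $W/C$ so that the image of $\sigma$ is $t_0$. Lemmas \ref{Lm:Ext}, \ref{Lm:Waves} and \ref{Lm:Three} show that $(W,H)$ comes from a datum, with $\sigma=vt_0$ for some $v\in C^-$.

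If $U_r\ne V_r^+$, then $U_r(1-t_0)=V_r^-$. Conjugating by an element of $U_r\le H$, we can then make the $r$-component of $v$ zero. The equality $U_r=V_r^+$ holds if and only if $e_r=0$ and $\tau_r=-1$. In this case a scalar automorphism of $V_r$ makes the $r$-component equal to $0$ or $v_1-v_2$.
\end{proof}

\subsection{The isomorphism problem}

\begin{proposition}\label{Pr:Iso}
The systems of two data are isomorphic if and only if the data are equivalent. The pointed systems of two marked data are isomorphic if and only if the marked data are strictly equivalent.
\end{proposition}
\begin{proof}
The numbers $a$, $b$, $c$ are invariants of $W$, and we may assume that $a>1$. Consider an isomorphism $\phi:(\bar W,\bar H)\to(\bar W',\bar H')$. The complements to $B$ are conjugate, $\mathrm{Aut}(D)=\aff{\Z_a}$, and the modules $V_{\lambda_q}$ are absolutely irreducible. Hence $\phi$ is the composition of
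\begin{itemize}
\item conjugation by some $f\in B$,
\item the automorphism that fixes $D$ and multiplies $B$ by some $k\in\Z_b^*$, and
\item the map $x\mapsto x^g$, on both $B$ and $D$, for some $g\in\aff{\Z_a}$.
\end{itemize}
Conversely, such a composition is an isomorphism of the systems if and only if $u_q'=u_q^g$ for all $q$. It fixes $t_0$ if and only if $f$ is an even function and $0g=0$.

By Lemma \ref{Lm:Ext}(ii), $\phi$ lifts if and only if it transports each $(V_r,U_r)$ to a pair isomorphic to $(V_r',U_r')$. The three maps above send the triple $(e,\zeta,\tau)$ of Lemma \ref{Lm:Three} to
\[
 (e,\ \zeta,\ \tau\zeta^{f(e+1)-f(e-1)}),\qquad (e,\ \zeta^{1/k},\ \tau),\qquad (eg,\ \zeta,\ \tau^\varepsilon),
\]
respectively. This is seen from the linear maps $x\mapsto xf$, the identity, and $v_i\mapsto v_{ig}$. Choose $l\in\Z_b$ with $l\equiv f(e+1)-f(e-1)\pmod q$ whenever $u_q=\delta_e$. Then $\phi$ lifts if and only if
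\[
 \chi_r'(j)=\chi_r(\varepsilon k^{-1}j+l)^\varepsilon\qquad\text{for all }r\mid c.
\]
Every $l$ occurs for some $f$, which proves the first claim. If $f$ is even and $u_q=\delta_e$, then $f$ is a multiple of $\delta_0$ modulo $q$. So the residue of $l$ modulo $q$ is $0$ when $e=0$, and is arbitrary when $e\ne0$, because $q\ne3$. This is the restriction on $h$ in strict equivalence.

It remains to deal with $R$. Suppose that $\phi$ fixes $t_0$ and lifts, and that $R=R'$. Then the lift mapping $\bar W$ to $\bar W'$, followed by scalars on the $V_r'$, sends $\sigma$ to $\sigma'$.

Conversely, we claim that a prime $r$ with $e_r=0$ and $\tau_r=-1$ belongs to $R$ if and only if $V_r\le\langle H,\sigma\rangle$. This will show that $R$ is an invariant. If $r\notin R$, then $\langle H,\sigma\rangle\cap V_r=U_r$, since $\bar H$ and $t_0$ normalize $U_r$. If $r\in R$, take $q\mid d_r$ and $x=u_q\in\bar H$, which commutes with $t_0$. The $r$-component of $\sigma^x\sigma=vx-v\in C$ is a nonzero multiple of $v_1-v_2\notin U_r$. Hence $V_r\le\langle H,\sigma\rangle$.
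\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}(ii) and (v)]
The classification follows from Lemmas \ref{Lm:Systems} and \ref{Lm:Parity} and Propositions \ref{Pr:All} and \ref{Pr:Iso}.

Let $c=1$. For $f\in B$, the element $[f]=u(j)f(j+1)-u(j+1)f(j)$ of $\Z_b$ does not depend on $j$, and the map $f\mapsto[f]$ has kernel $H$. Let $\beta\in B$ have the functions $\beta$ above as its components, and put $\beta_k(j)=\beta(j-k)$. Then $[\beta_k]=u(k)$. Let $\rho_i$ be the translation by $-2i$, and label the coset $Hf\rho_i$ by $(i,[f])$. The elements of $\sigma T$ are the products $\rho_k\cdot\mu\beta_{-k}$ with $\mu\in\Z_b$, and
\[
 Hf\rho_i\cdot\rho_k\cdot\mu\beta_{-k}=H(f+\mu\beta_{2i+k})\rho_{i+k}.
\]
So this element sends $(0,0)$ to $(k,\mu u(k))$ and $(i,x)$ to $(i+k,x+\mu u(2i+k))$. This is \eqref{Eq:Mult}.

For (v), let $N$ be the core of $H$ in $G$. As $G$ is irreducible on each $V_r$, we have $N\cap C=1$. Thus $N$ embeds in $\bar H$ as a translation invariant subgroup, and $|N|$ divides $b_0$. Conversely, a geometric wave $u_q$ is not symmetric, so $q$ divides no $d_r$, and $\langle u_q\rangle$ is normal in $G$. Hence $|G/N|=ab^2c^3/b_0$. A nonassociative loop of order $pq$ has $|G/N|>pq$, which forces $a=q$, $b=p$ and $N=1$.
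\end{proof}

\section{The Bol loops of even squarefree order}\label{Sc:Even}

\subsection{A direct decomposition}

Let $n$ be odd and squarefree, and let $(W,T,H,\sigma)$ be a faithful pointed system of order $2n$. We use the notation of Lemma \ref{Lm:Parity}, with $s=\sigma\in T_0$, and we put $z=st$ and $I=W_0\cap W_1=O_0\cap O_1$.

By Corollary \ref{Cr:abc}, $I$ is a Hall $\pi$-subgroup of both $O_0$ and $O_1$, where $\pi$ is the set of prime divisors of $|I|$. Its Sylow tower consists of normal subgroups of $W$, and the factors $V_p$, $p\in\pi$, are reflection modules of both $W_0$ and $W_1$.

\begin{lemma}\label{Lm:Split}
The element $z$ acts on $V_p$ as a scalar $\epsilon_p=\pm1$, and $\epsilon_p=1$ unless $\dim V_p=2$. There are normal $\pi'$-subgroups $L_0$, $L_1$ of $W$ such that $O_i=I\times L_i$, $O=I\times L_0\times L_1$ and $[L_0,t]=[L_1,s]=1$.
\end{lemma}
\begin{proof}
On $V_p$, the elements $s$, $t$ are commuting reflections. This proves the first claim in dimensions $1$ and $2$. In dimension $3$, the group $W$ permutes the three weight lines of $O_0'$. As $t$ commutes with $s$, which induces a transposition, either $t$ or $z$ is diagonal. In the image of $W$, the diagonal elements of order at most $2$ form a normal $2$-subgroup. This subgroup centralizes the image of $O_0$, which is normal of odd order and transitive on the lines, and so it consists of scalars. Now $t$ is not a scalar and $\det z=1$, so $z$ acts trivially.

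Since $s$ and $t$ differ by a scalar on $V_p$, the groups $O_0=[O_0,s]$ and $[O_0,t]\le I$ have the same image in $GL(V_p)$. The same argument applies to $O_1$. Thus $O$ induces a $\pi$-group on each $V_p$, and a Hall $\pi'$-subgroup $L$ of $O$ centralizes $I$. Hence $O=I\times L$. Put $L_i=L\cap O_i$. Then $L=L_0\times L_1$ and $[L_0,t]\le L_0\cap W_1=1$, and similarly $[L_1,s]=1$.
\end{proof}

By coprimality $H=H_I\times H_L$, where $H_I=H\cap I$ and $H_L=H\cap L$. Put $H_i=H\cap L_i$. By Lemma \ref{Lm:Parity}(ii),
\[
 (I\langle s\rangle,H_I),\qquad(I\langle t\rangle,H_I),\qquad(L_0\langle s\rangle,H_0),\qquad(L_1\langle t\rangle,H_1)
\]
are odd systems, and $[L:H_L]=[L_0:H_0]=[L_1:H_1]$. It follows that $L=H_LL_0=H_LL_1$. By Goursat's lemma, $H_i\unlhd L_i$, and $H_L$ is the graph of an isomorphism $L_0/H_0\to L_1/H_1$.

We attach three invariants to the pointed system: the group $K=L_0/H_0$, the strict equivalence class of a marked datum $\D$ of $(I\langle s\rangle,H_I,s)$, and the set $S=\setof{p\in\pi}{\epsilon_p=-1}$. The set $S$ does not depend on the choice of $s\in T_0$ and $t\in T_1$, since the Sylow $2$-subgroups of $W$ are conjugate.

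Every $q\in S$ divides $b$. The conjugates of $t$ act on $V_q=V_{\lambda_q}$ as the maps $-t_k$, whose $(-1)$-eigenspaces are the symmetric waves. Applying Lemma \ref{Lm:Ext} to $(I\langle t\rangle,H_I)$, first with $C$ and then with $B$, we see that $u_q$ is not symmetric.

\subsection{The construction}\label{Ss:Even}

Let $(K,\D,S)$ be a triple as in Theorem \ref{Th:Main}(iii), and let $(I\langle s\rangle,H_I,s)$ be the pointed system of $\D$. The waves $\delta_e$ are symmetric, so no $q\in S$ divides any $d_r$. Hence $B_S=\bigoplus_{q\in S}V_{\lambda_q}$ is normal in $I\langle s\rangle$ and centralizes $H_I$. It has a complement $Y$ containing $s$, namely the subgroup generated by $C$, $D$ and the other summands of $B$. Let $z_S$ be the automorphism of $I\langle s\rangle$ that inverts $B_S$ and centralizes $Y$.

Let $(L_0\langle s\rangle,H_0,s)$ and $(L_1\langle t\rangle,H_1,t)$ be two copies of the pointed system of the group $K$, so that $H_i\unlhd L_i$ and $L_i/H_i=K$. Let $s$ centralize $L_1$, let $t$ centralize $L_0$, and let $t$ act on $I$ as $sz_S$. Define
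\begin{gather*}
 W=(I\times L_0\times L_1)\rtimes(\langle s\rangle\times\langle t\rangle),\qquad T=s^W\cup t^W,\qquad\sigma=s,\\
 H=H_I\times\setof{(x,y)\in L_0\times L_1}{H_0x=H_1y\text{ in }K}.
\end{gather*}

\begin{proposition}\label{Pr:Even}
This is a faithful pointed system of order $2n$ with invariants $(K,\D,S)$. Every faithful pointed system with these invariants is isomorphic to it. The odd system $(I\langle t\rangle,H_I)$ has datum $\partial_S\D$.
\end{proposition}
\begin{proof}
On $V_\lambda$, the operator $(\partial f)(i)=f(i+1)-f(i-1)$ commutes with translations and anticommutes with $t_0$. It is invertible, since $\partial^2=\lambda^2-4\ne0$. Also, $(\partial u)(k)=0$ if and only if $u$ is symmetric about $k$, so $\partial u_q$ is a wave for $q\in S$. Apply $\partial$ on $B_S$ and the identity on $Y\cap I$, and send $t$ to $s$. This is an isomorphism of $(I\langle t\rangle,H_I)$ onto the system of $\partial_S\D$.

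Consequently $(IL_0\langle s\rangle,H_IH_0)$ and $(IL_1\langle t\rangle,H_IH_1)$ are odd systems of order $n$. Their groups are normal in $W$ and generate it, and they meet $H$ in the displayed subgroups. A product of involutions from different classes lies outside $IL_0L_1$, and $[G:H]=2n$. So we have a system, and its invariants are as stated. No chief factor of odd order is central. Hence a minimal normal subgroup of $W$ inside $H$ would lie in $IL_0$ or $IL_1$, contrary to Corollary \ref{Cr:abc}(i).

Now take any faithful pointed system with these invariants. Identify $(I\langle s\rangle,H_I,s)$ with the system of $\D$. By Lemma \ref{Lm:Split}, $z$ inverts $B_S$ and centralizes $I\langle s\rangle/B_S$. So its centralizer in $I\langle s\rangle$ is a complement $Y^x$ to $B_S$, where $x\in B_S$. Both $Y$ and $Y^x$ contain $s$, which forces $x$ to commute with $s$. Conjugation by $x$ is therefore an automorphism of $(I\langle s\rangle,H_I,s)$, and we may assume that $z$ acts as $z_S$.

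The loops of $(L_0\langle s\rangle,H_0,s)$ and $(L_1\langle t\rangle,H_1,t)$ are the groups $L_i/H_i$. By Lemma \ref{Lm:Systems}, any isomorphism $L_i/H_i\to K$ is induced by an isomorphism onto the pointed system of $K$. Choose the two isomorphisms so that $H_L$ becomes the graph of the identity map of $K$. This gives the system constructed above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}(i) and (iii)]
Proposition \ref{Pr:Even} gives the classification up to isomorphism. By Lemma \ref{Lm:Systems}, the isotopes of a loop are obtained by moving $\sigma$ within $T$, which changes neither $K$ nor $S$. As $\sigma$ runs through $T_0$, its image runs through all involutions of $W_0/L_0\cong I\langle s\rangle$. We thus get precisely the marked data equivalent to $\D$. In the same way, $T_1$ yields the marked data equivalent to $\partial_S\D$. This proves (iii).

For (i), let $Q$ have order $n$ or $2n$ with $n>1$, and let $p$ be the largest prime divisor of $n$. By Proposition \ref{Pr:Tower} and Lemma \ref{Lm:Parity}, $W$ has a normal Sylow $p$-subgroup $P$. The image of $T$ in $W/P$ has size $|Q|/p$ by (A1), and this is also $[G:HP]$. The image of $\sigma T$ is therefore a transversal to $HP/P$ in $G/P$, and we obtain a system of order $|Q|/p$. By \eqref{Eq:Loop}, the projection induces a loop homomorphism with kernel of order $p$.
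\end{proof}

\section{The number of Bol loops of squarefree order}\label{Sc:Count}

Let $\varphi$ be Euler's function. For odd $d>1$, put $\nu_q(d)=\varphi(d)/2$ if $q\equiv\pm1\pmod d$, and $\nu_q(d)=0$ otherwise. For $k\in\Z_a^*$ and $y\in\{0,1\}$, put
\[
 F_{q,y}(a,k)=\sum_{1<d\mid\gcd(a,k-1)}\nu_q(d)\bigl(q+1-d+y(q+1-2d)\bigr)+\sum_{1<d\mid\gcd(a,k+1)}\nu_q(d).
\]
In the next two formulas, $(d_r)$ runs over the families indexed by the primes $r\mid c$ such that $1<d_r\mid r-1$ and $\mathrm{lcm}(d_r)=m$. In the first formula we also require each $d_r$ to divide one of $m_0$, $m_1$, $m_2$. The bracket is $1$ if the enclosed statement is true, and $0$ otherwise.
\begin{align*}
 \Theta_{1}(m,c)&=\frac1{\varphi(m)}\sum_{m=m_0m_1m_2}\frac1{m_1m_2}\sum_{(d_r)}\ \prod_{r\mid c}\varphi(d_r)\bigl(r-1-d_r+[d_r\mid m_0]\bigr),\\
 \Theta_{-1}(m,c)&=\frac1{\varphi(m)}\sum_{(d_r)}\ \prod_{r\mid c}2\varphi(d_r).
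\end{align*}
Note that $\Theta_{\pm1}(1,1)=1$. Finally, let
\begin{equation}\label{Eq:Count}
 N_y(n)=\sum_{n=ab'mc}\frac1{\varphi(a)}\sum_{k\in\Z_a^*}\Theta_{\varepsilon(k)}(m,c)\prod_{q\mid b'}F_{q,y}(a,k).
\end{equation}
Here $\varepsilon(k)=\pm1$ is the residue of $k$ modulo $3$ when $3\mid a$. When $3\nmid a$, we allow only $m=c=1$ and omit the factor $\Theta$.

\begin{proof}[Proof of Theorem \ref{Th:Main}(iv)]
We show that $N_0(n)$ counts marked data and $N_1(n)$ counts marked data with a set $S$, both up to strict equivalence.

Let $m=\mathrm{lcm}(d_r)$ and $b=b'm$, and let $m_e$ be the product of the primes $q\mid m$ with $u_q=\delta_e$. Fix $a$, $b'$, $c$, $m$ and $m_0$. The strict equivalence classes are the orbits of
\[
 \Z_a^*\times\setof{h\in\aff{\Z_m}}{0h\equiv0\pmod{m_0}},
\]
a group of order $\varphi(a)\varphi(m)m_1m_2$. We apply Burnside's lemma, so let us count the fixed points of $(k,h)$.

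Let $q\mid b'$. There are $\nu_q(d)$ modules $V_\lambda$ for which $\omega$ has order $d$. In such a module, $k$ fixes every wave if $k\equiv1\pmod d$, only the symmetric wave $\alpha$ if $k\equiv-1\pmod d$, and no wave otherwise. If $y=1$, each nonsymmetric wave is counted twice, according to whether $q\in S$. By Lemma \ref{Lm:Waves}, the prime $q$ contributes the factor $F_{q,y}(a,k)$.

Suppose that $\varepsilon(k)=1$. Then the waves $\delta_e$ are fixed, and all $\chi_r$ are fixed if and only if $h=1$. For a given $d_r$ there are $\varphi(d_r)(r-1-d_r)$ functions $\chi_r$. When $d_r\mid m_0$, the $\varphi(d_r)$ functions with $\tau_r=-1$ can also be marked. This gives $\Theta_1$.

Suppose that $\varepsilon(k)=-1$. Then $\delta_1$ and $\delta_2$ are swapped, so a fixed point has $m=m_0$, and $h$ is linear. The equations $\chi_r(jh)^{-1}=\chi_r(j)$ hold if and only if $h=-1$ and all $\tau_r=-1$. Each $r$ may or may not be marked. This gives $\Theta_{-1}$.
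\end{proof}

For instance, if $p>q$ and $q\mid p^2-1$, then $N_0(pq)=1+\frac12((p+1-q)+1)=(p-q+4)/2$, in agreement with \cite{KNV}.

\section{The Bol loops of order $p^2q$}\label{Sc:p2q}

Let $p>q$ be odd primes, and let $(W,H,\sigma)$ be a faithful pointed odd system of order $p^2q$. By Proposition \ref{Pr:Tower} and Corollary \ref{Cr:abc}, we have $W=P\rtimes D$, where $P$ is a $p$-group, $D$ is dihedral of order $2q$, and $\sigma=t_0$. Moreover $H\le P$, $[P:H]=|P^-|=p^2$ and $P=[P,D]$.

The nontrivial irreducible $\F_pD$-modules are the sign module $\sgn$ and the modules $V_\lambda$ of solutions $\Z_q\to\F_p(\lambda)$ of \eqref{Eq:Rec}. Here $\lambda=\omega+\omega^{-1}$, with $\omega$ of order $q$, is taken up to Galois conjugacy. We have $\dim V_\lambda^-=[\F_p(\lambda):\F_p]$. This dimension is $1$ if and only if $q\mid p^2-1$, and $2$ if and only if $q\mid p^2+1$.

\subsection{The Sylow $p$-subgroup}

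\begin{lemma}\label{Lm:Heis}
If $P$ is nonabelian, then it has order $p^3$ and exponent $p$, and $P/P'\cong V_\lambda$, $P'\cong\sgn$ with $\lambda\in\F_p$.
\end{lemma}
\begin{proof}
Put $\Phi=\Phi(P)$ and $V=P/\Phi$, a module without trivial constituents.

Suppose that $\dim V^-=2$. Then $W$ centralizes $\Phi$, so $H\cap\Phi=1$ and $H$ is abelian. Commutation, followed by a nonzero linear form on $P'$, is a nonzero invariant alternating form on $V$, and $V^+\perp V^-$. The conjugates of $V^-$ span $V$, so $V^-$ is not in the radical, and the form is nondegenerate on the plane $V^-$. The radical is then a submodule meeting $V^-$ trivially, so it is zero. Thus $\dim V^+=2j$ is even.

Now $H$ embeds in $V$ as a totally isotropic subspace, whence $p^{2j}|\Phi|=|P^+|=|H|\le p^{j+1}$. So $j=0$ and $|\Phi|=|H|=p$. A generator of $H$ is then conjugate in $P$ to every element of its coset modulo $\Phi$. This coset meets $P^-$, so the generator is inverted by an involution, a contradiction.

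Hence $\dim V^-=1$. Since $P$ is not cyclic, $V=V_\lambda$ with $\lambda\in\F_p$. The cyclic group $P'/[P',P]$ is generated by the commutator of an element of $P^+$ with an element of $P^-$, so $\sigma$ inverts it. By (A1) it has order $p$, and by (A2) the group $W$ centralizes $\Phi/P'$ and $[P',P]$. But $D$ has no nontrivial fixed points on $P/P'$, so $\Phi=P'$. Next, $[P',P]/[P',P,P]$ is a quotient of the nontrivial irreducible module $\sgn\otimes V$, so $[P',P]=1$. Finally, the $p$th power map induces a module homomorphism $V\to\sgn$, which must vanish.
\end{proof}

\subsection{The list}\label{Ss:List}

Suppose that $P$ is abelian. By Lemma \ref{Lm:Ext}, we must classify the pairs $(P,H)$ over $(D,1)$ with $|P^-|=p^2$, up to isomorphism and up to the action of $\Z_q^*=C_{\mathrm{Aut}(D)}(t_0)$. The module $P$ has either one nontrivial composition factor with $\dim V^-=2$, or two with $\dim V^-=1$. If $P$ is not elementary abelian, it is homocyclic and determined by the irreducible module $P/pP$. Together with Lemma \ref{Lm:Heis}, this leaves the six cases below. No chief factor in $P$ is central, so all the resulting systems are faithful.

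In cases (b)--(e) we have $q\mid p^2-1$. The group $\Z_q^*$ is transitive on the values of $\lambda$, with stabilizer $\{\pm1\}$, and $-1$ acts as conjugation by $t_0$. We therefore fix $\lambda$. By Lemma \ref{Lm:Waves}, the waves in $V_\lambda$ are the functions $\alpha+x\beta$ with $x\in\Lambda$, where
\[
 \Lambda=\setof{x\in\F_p}{\alpha(i)+x\beta(i)\ne0\text{ for all }i},\qquad|\Lambda|=\ell,\qquad 0\in\Lambda=-\Lambda.
\]
The involution $t_0$ sends $x$ to $-x$.

\smallskip
(a) \emph{$P=P^-$.} Then $H=1$, and we get the two abelian groups of order $p^2q$.

\smallskip
(b) \emph{$P$ is nonabelian.} By Lemma \ref{Lm:Heis} and the Baer correspondence, $P$ is the Heisenberg group $V_\lambda\times\sgn$ with product $(f,z)(f',z')=(f+f',z+z'+\det(f,f'))$. We have $P_t^-=(V_\lambda)_t^-\times\sgn$, so the possible subgroups are $H=\langle(\alpha+x\beta,z)\rangle$ with $x\in\Lambda$ and $z\in\F_p$.

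The complements to $P$ containing $\sigma$ are conjugate under $P^+$. Hence the automorphisms of $W$ fixing $\sigma$ are generated by conjugation with $P^+$, conjugation with $\sigma$, and the maps $(f,z)\mapsto(\mu f,\mu^2z)$. These send $(x,z)$ to $(x,z+\mu x)$, $(-x,-z)$ and $(x,\mu z)$, respectively. There are $(\ell-1)/2$ classes with $x\ne0$ and two with $x=0$, so $(\ell+3)/2$ loops.

\smallskip
(c) \emph{$P\cong\Z_{p^2}\times\Z_{p^2}$ and $P/pP\cong V_\lambda$.} The module automorphisms are scalars, because $P^-$ is cyclic and generates $P$. Choose generators of $P^+$ and $P^-$ lifting $\alpha$ and $\beta$. Then $H$ is the graph of an element $x\in\Z_{p^2}$ whose residue lies in $\Lambda$, and $x$ is determined up to sign. This gives $(p\ell+1)/2$ loops.

\smallskip
(d) \emph{$P=V_\lambda\oplus\sgn$.} Here $H=\langle(\alpha+x\beta,z)\rangle$, where $x\in\Lambda$ is determined up to sign, and $z$ can be scaled to $0$ or $1$. This gives $\ell+1$ loops.

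\smallskip
(e) \emph{$P=V_\lambda\otimes\F_p^2$.} Here $H=\setof{\alpha\otimes x+\beta\otimes xM}{x\in\F_p^2}$ for a matrix $M$ such that $\alpha(i)+M\beta(i)$ is invertible for all $i$. This means that the eigenvalues of $M$ in $\F_p$ lie in $\Lambda$. The matrix is determined up to similarity and sign. There are $2\ell+\binom\ell2+\binom p2$ similarity classes, and $2+(\ell-1)/2+(p-1)/2$ of them are invariant under $M\mapsto-M$. This gives $\ell+1+(\ell^2+p^2-2)/4$ loops.

\smallskip
(f) \emph{$P=V_{\lambda_1}\oplus V_{\lambda_2}$ with distinct $\lambda_1,\lambda_2\in\F_p$, or $P=V_{\lambda_1}$ with $\lambda_1\in\F_{p^2}\setminus\F_p$ and $\lambda_2=\lambda_1^p$.} Let $E=\mathrm{End}_D(P)$, which is $\F_p\times\F_p$ or $\F_{p^2}$, respectively. Then $P=E\alpha\oplus E\beta$, where $\alpha$, $\beta$ now take values in $E$. We have
\[
 H=\setof{x\alpha+(xM)\beta}{x\in E}
\]
for an $\F_p$-linear map $M$ of $E$, determined up to conjugation by $E^*$. The condition on $H$ is that $w(i)=\det(\alpha(i)+M\beta(i))$ has no zeros. Diagonalize $E$ over $\overline{\F}_p$ and write $M=(m_{jk})$. Then
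\begin{equation}\label{Eq:Word}
 w=\alpha_1\alpha_2+m_{11}\beta_1\alpha_2+m_{22}\alpha_1\beta_2+(\det M)\beta_1\beta_2,
\end{equation}
where $\alpha_j$, $\beta_j$ belong to $\lambda_j=\omega_j+\omega_j^{-1}$.

The four products in \eqref{Eq:Word} form a basis for the span of the four distinct characters $i\mapsto(\omega_1^{\pm1}\omega_2^{\pm1})^i$. The $\F_p$-valued functions in this span form a reversible cyclic code $\C$ of dimension $4$. Conversely, such a code has a Frobenius invariant set of characters $\{\xi^{\pm1},\eta^{\pm1}\}$, from which $\{\lambda_1,\lambda_2\}$ is recovered by $\omega_1^2=\xi\eta$ and $\omega_2^2=\xi\eta^{-1}$. So the modules in case (f) correspond bijectively to these codes. The assignment $(P,H)\mapsto(\C,w)$ commutes with $\Z_q^*$, since $w(i)$ is the normalized determinant of evaluation at $i$ on $H$.

If $E=\F_{p^2}$, write $xM=\mu x+\mu'x^p$, so that $m_{11}=\mu$ and $\det M=\mu^{p+1}-\mu'^{\,p+1}$. Conjugation by $E^*$ multiplies $\mu'$ by an arbitrary element of norm $1$. The $p^3$ conjugacy classes are thus described by $(m_{11},\det M)$, and by \eqref{Eq:Word} they correspond to the $p^3$ words $w\in\C$ with $w(0)=1$. This gives $\kappa(p,q)$ loops.

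If $E=\F_p\times\F_p$, conjugation multiplies $m_{12}$ and $m_{21}$ by mutually inverse scalars. The classes in which $m_{12}$, $m_{21}$ are both zero or both nonzero correspond to the words with $w(0)=1$, again giving $\kappa(p,q)$ loops. In the remaining classes, $H$ meets exactly one summand in a line $\langle u\rangle$ and projects onto a line $\langle u'\rangle$ of the other summand, and $w=uu'$. These classes correspond to the ordered pairs $(u,u')$ of waves with different values of $\lambda$. There are $(q-1)(q-3)\ell^2/4$ such pairs. The element $-1\in\Z_q^*$ fixes $(q-1)(q-3)/4$ of them, and no element other than $\pm1$ fixes any. This gives $(q-3)(\ell^2+1)/4$ further loops.

\begin{proof}[Proof of Theorem \ref{Th:p2q}]
If $q\nmid p^4-1$, only case (a) occurs. If $q\mid p^2+1$, we get (a), and (f) with $E=\F_{p^2}$. If $q\mid p^2-1$, we get (a)--(e), and (f) with $E=\F_p\times\F_p$. It remains to add the numbers. For $q=3$ we have $\kappa(p,3)=0$ and $\ell=p-2$.
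\end{proof}

\subsection{The number $\kappa(p,q)$}

\begin{proposition}\label{Pr:Kappa}
Let $q\ge5$ and
\[
 \theta=p^3-(q-1)p^2+\binom{q-1}2p-\binom{q-1}3+p-\frac{q-1}2.
\]
For all but finitely many primes $p$,
\[
 \kappa(p,q)=\begin{cases}
 (\theta+2)/4,&\text{if }q\mid p^2+1,\\
 (q-3)\theta/8+\frac12[q\equiv1\ (\mathrm{mod}\ 4)],&\text{if }q\mid p^2-1.
 \end{cases}
\]
\end{proposition}
\begin{proof}
By Chebotar\"ev's theorem \cite{SL}, all minors of the complex matrix $(e^{2\pi\sqrt{-1}\,jk/q})_{j,k\in\Z_q}$ are nonzero. Exclude the primes dividing the norms of its $4\times4$ minors. Then any four coordinates of a four-dimensional cyclic code $\C$ are independent. By inclusion and exclusion, $\C$ has $\sum_{j=0}^3(-1)^j\binom{q-1}jp^{3-j}$ words without zeros and with $w(0)=1$.

The even words with $w(0)=1$ are $\alpha_1\alpha_2+x\beta_1\beta_2$ with $x\in\F_p$. Each pair $\{i,-i\}$, $i\ne0$, rules out one value of $x$, and these values are distinct. So $-1$ fixes $p-(q-1)/2$ of our words, and the elements $\pm1$ together have $\theta$ fixed points in each code.

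Any other element of $\Z_q^*$ that stabilizes $\C$ has order $4$ and permutes the four characters cyclically. Its only fixed word with $w(0)=1$ is $\alpha_1\alpha_2$, which has no zeros. If $q\mid p^2+1$, there are $(q-1)/4$ codes, all stable under the two elements of order $4$. If $q\mid p^2-1$, there are $(q-1)(q-3)/8$ codes, and when $q\equiv1\pmod4$, exactly $(q-1)/4$ of them are stable under these elements. Burnside's lemma finishes the proof.
\end{proof}

\section{Open problems}

\begin{problem}
Evaluate $\kappa(p,q)$ for the primes $p$ excluded in Proposition \ref{Pr:Kappa}.
\end{problem}

\begin{problem}
Is every Bol loop of odd cubefree order solvable?
\end{problem}

\begin{problem}
Classify Bol loops of order $4n$, where $n$ is odd and squarefree.
\end{problem}

\end{document}
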